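\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\bm{M}}
\newcommand{\cL}{\bm{L}}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
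\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Prequantum fibrations and the Grothendieck relation]{Prequantum fibrations and the Grothendieck relation in K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev and Shelukhin proved that the map $BU(r)\to BU$, with $BU$ viewed as a space of Fredholm operators, factors up to homotopy through the classifying space of the automorphism group of the prequantization of $\CP^{r-1}$. Their proof uses families of $Spin^c$-Dirac operators and colimits in infinity-categories. We give a short proof that uses neither. The required K-theory class is a coefficient of the monic equation that the prequantum line bundle satisfies over the K-theory of the base. The argument ignores the symplectic form, and proves the theorem for groups of homeomorphisms as well.
\end{abstract}

\maketitle

\tableofcontents

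\section{Introduction and main results}

The projectivization of a complex vector bundle $E$ of rank $r$ is a Hamiltonian fibration with fiber $\CP^{r-1}$, and one may ask how much of $E$ this fibration remembers. Reznikov \cite{Rez} showed that it remembers the real characteristic classes of the underlying $PU(r)$-bundle. Savelyev and Shelukhin \cite{SS} passed from real cohomology to K-theory, by means of a theorem on classifying spaces. The purpose of this paper is to give a simpler proof of their theorem.

Let $H=\cO(1)\to\CP^{r-1}$ carry its standard Hermitian metric and connection. Let $\cQ(r)$ be the identity component of the group of automorphisms of this structure, where an automorphism may move the base. Equivalently, $\cQ(r)=\mathrm{Cont}_0(S^{2r-1},\alpha_{std})$. A bundle with structure group $\cQ(r)$ and fiber $H\to \CP^{r-1}$ is called a \emph{prequantum fibration}. The inclusion $U(r)\to\cQ(r)$ induces a map $e:BU(r)\to B\cQ(r)$ of Milnor classifying spaces. We write $i_r:BU(r)\to BU$ for stabilization, and $\Fred_r(\cH)$ for the space of Fredholm operators of index $r$ on a separable infinite-dimensional Hilbert space $\cH$.

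\begin{thm}[{\cite[Theorem 1.3]{SS}}]\label{thm:main}
For every $r\geq 1$ there are a natural map $q$ and a natural weak equivalence $W_r$ for which the square
\[
\xymatrix{BU(r)\ar[d]_{i_r}\ar[r]^{e} & B\cQ(r)\ar[d]^{q}\\ BU\ar[r]^-{W_r} & \Fred_r(\cH)}
\]
commutes up to homotopy.
\end{thm}

In \cite{SS} the map $q$ is the index of a family of $Spin^c$-Dirac operators. It is computed on $BU(r)$ by Hodge theory, and $W_r$ is matched with the result by means of a homotopy coherent diagram in the infinity-category of spaces. We construct instead a map directly into $BU$, so that nothing needs to be matched.

\begin{thm}\label{thm:top}
Let $G$ be a topological group acting continuously on $H\to\CP^{r-1}$ by automorphisms of complex line bundles, covering homeomorphisms of $\CP^{r-1}$. Let $U(r)\to G$ be a continuous homomorphism inducing the standard action, and let $e:BU(r)\to BG$ be the induced map. Then there is a map $\rho:BG\to BU$, canonical up to homotopy, with $\rho\circ e\simeq i_r$.
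\end{thm}

The proof rests on one formula. A $G$-bundle over $B$ gives a $\CP^{r-1}$-bundle $\cM\to B$ and a line bundle $\cL\to\cM$. The classes $1,\cL,\dots,\cL^{r-1}$ form a basis of $K(\cM)$ over $K(B)$, so that
\[
\cL^r=\kappa\,\cL^{r-1}+(\text{lower powers of }\cL)
\]
for a unique $\kappa\in K(B)$. When $\cM=\bP(E^*)$ and $\cL=\cO(1)$, the line bundle $\cL$ is a ``root'' of $E$, and $\kappa$ is the sum of the roots, namely $[E]$. The map $\rho$ represents the universal class $\kappa$. Theorem \ref{thm:main} follows with $q=W_r\circ\rho$, where $W_r$ comes from the ordinary Atiyah--J\"anich theorem.

Our $q$ is thus defined differently from the map of \cite{SS}, which we denote by $q^{an}$. A reader who regards the particular maps of \cite{SS} as part of the statement loses nothing, because of the following complement. It is not used in the proof of Theorem \ref{thm:main}, and its proof needs no infinity-categories either.

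\begin{prop}\label{prop:compare}
The map $W_r$ constructed below is homotopic to the map of the same name in \cite{SS}, and $q^{an}\circ e\simeq W_r\circ i_r$.
\end{prop}

The main application in \cite[Theorem 1.2]{SS} is that $\bP(E)$ is a non-trivial Hamiltonian fibration if no twist of $E$ by a line bundle is stably trivial. This has a direct proof of a few lines, which removes the word ``stably''.

\begin{thm}\label{thm:trivial}
Let $E$ be a complex vector bundle over a paracompact Hausdorff space. Then $\bP(E)$ is trivial as a Hamiltonian fibration if and only if $E\otimes U$ is trivial for some line bundle $U$.
\end{thm}

\medskip

{\bf Relation to earlier work.} Reading characteristic classes off the equation satisfied by $\cO(1)$ is Grothendieck's definition of Chern classes \cite{Gro}. Its K-theoretic form for projective bundles, Lemma \ref{lma:linear} below, is classical \cite[\S 2.7]{At}, and Proposition \ref{prop:LH} is a case of the Leray--Hirsch theorem. In rational cohomology it is known that the symplectic form plays no role: K\k{e}dra and McDuff \cite[Proposition 1.7]{KM} extended Reznikov's theorem to homotopy equivalences of $\CP^{r-1}$, and the cohomological projective bundle formula is used in this setting by Prigge \cite{Pr}; see also Berglund \cite{Be}. Stably, the position of the unitary group among $S^1$-equivariant self-maps of spheres is an old subject \cite{BS,Se,MMM}, which we do not use. Theorem \ref{thm:trivial} is a bundle version of the evaluation argument of Casals and Sp\'a\v{c}il \cite[Theorem 1]{CS}. The contribution of the present paper is the observation that Grothendieck's definition, applied in K-theory to non-linear fibrations, proves Theorem \ref{thm:main}.

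\medskip

{\bf Organization of the paper.} Section \ref{sect:prelim} states the classical results that we quote and constructs $W_r$. Section \ref{sect:class} defines and computes $\kappa$, and Section \ref{sect:proof} deduces Theorems \ref{thm:top} and \ref{thm:main}. The remaining two sections are complements: Section \ref{sect:ham} proves Theorem \ref{thm:trivial}, and Section \ref{sect:dirac} proves Proposition \ref{prop:compare}.

\section{Preliminaries}\label{sect:prelim}

All bundles are numerable, which is automatic over a paracompact Hausdorff base. We write $[X,Y]$ for the set of free homotopy classes of maps.

\subsection{K-theory}

Let $\cK=\Z\times BU$, a countable CW complex with simply connected components. For any space $X$ put $K(X)=[X,\cK]$. This is a commutative ring, since $\cK$ is a ring up to homotopy \cite[Chapter 24]{May}. A vector bundle $E$ classified by $f:X\to BU(r)$ has the class $[E]$ represented by $(r,i_r\circ f)$. Direct sums and tensor products go to sums and products, and for compact Hausdorff $X$ one recovers the Grothendieck ring of vector bundles. We omit the brackets for line bundles.

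We quote two theorems about a \emph{compact} Hausdorff space $X$.

\begin{enumerate}
\item[(P)] \emph{Periodicity} \cite[\S 2.7]{At}. The $K(X)$-module $K(X\times\CP^{r-1})$ is free with basis $1,H,\dots,H^{r-1}$.
\item[(AJ)] \emph{Atiyah--J\"anich} \cite[Appendix]{At}, \cite{Ja}. The index is a natural bijection $\ind:[X,\Fred(\cH)]\to K(X)$. On a family whose kernels have constant dimension it equals $[\ker]-[\coker]$.
\end{enumerate}

\subsection{Homotopy equivalences}

We also quote two general facts of homotopy theory.

\begin{enumerate}
\item[(M)] \emph{Milnor} \cite[Theorem 3]{Mi59}. The space $\Map(C,Y)$ of maps from a compact Hausdorff space to a CW complex has the homotopy type of a CW complex.
\item[(D)] \emph{Dold} \cite[Theorems 4.8 and 6.3]{Do}. Suppose that $B$ has a numerable cover by contractible sets. A map over $B$ between two fiber bundles that is a homotopy equivalence on each fiber is a fiber homotopy equivalence.
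\end{enumerate}

Milnor's space $BG$ satisfies the hypothesis of (D) for every topological group $G$. Indeed, the sets $\{t_i>0\}$, where the $t_i$ are the join coordinates, form a numerable cover \cite[\S 8]{Do}, and $\{t_i>0\}$ contracts linearly to the $i$-th vertex.

\begin{lma}\label{lma:weak}
Let $Y$ have simply connected path components. If $f:Y\to Y'$ induces a bijection $[X,Y]\to[X,Y']$ for every finite complex $X$, then $f$ is a weak equivalence.
\end{lma}

\begin{proof}
Taking $X$ to be a point shows that $f$ is bijective on $\pi_0$. Taking $X=S^1$ shows that the components of $Y'$ are simply connected. Free and based homotopy classes of maps from spheres therefore agree in each component of $Y$ and $Y'$, and we take $X=S^n$.
\end{proof}

\subsection{The map $W_r$}

Exhaust $\cK$ by finite subcomplexes $\cK_1\subset\cK_2\subset\cdots$. By (AJ) there are maps $w_n:\cK_n\to\Fred(\cH)$ whose index is the class of the inclusion $\cK_n\to\cK$, and $w_{n+1}|_{\cK_n}\simeq w_n$. By homotopy extension we arrange inductively that $w_{n+1}|_{\cK_n}=w_n$. Let $W:\cK\to\Fred(\cH)$ be the union of these maps. A map $f$ from a compact space $X$ to $\cK$ lands in some $\cK_n$, so
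\begin{equation}\label{eq:W}
\ind(W\circ f)=[f]\in K(X).
\end{equation}
Thus $W$ induces the inverse of the bijection (AJ), and it is a weak equivalence by Lemma \ref{lma:weak}. We define the weak equivalence
\[
W_r:BU=\{r\}\times BU\to\Fred_r(\cH)
\]
by restriction. It is independent of all choices up to homotopy, as Lemma \ref{lma:phantom} will show.

\section{The Grothendieck class of a prequantum fibration}\label{sect:class}

Let $G$ act on $H\to\CP^{r-1}$ as in Theorem \ref{thm:top}. A principal $G$-bundle over a space $B$ has an associated $\CP^{r-1}$-bundle $\pi:\cM\to B$, and a line bundle $\cL\to\cM$ whose restriction to each fiber is a copy of $H$.

\begin{prop}\label{prop:LH}
The following map is bijective:
\begin{equation}\label{eq:LH}
K(B)^r\to K(\cM),\qquad (a_0,\dots,a_{r-1})\mapsto\sum_{j=0}^{r-1}\pi^*a_j\cdot\cL^j.
\end{equation}
\end{prop}

\begin{proof}
Let $\cS\to B$ be the associated bundle with fibers $\cS_b=\Map(\cM_b,\cK)$. By the exponential law, the homotopy classes of sections of $\cS$ form the set $K(\cM)$. Those of the trivial bundle $\cK^r\times B$ form $K(B)^r$. Let $z_0,\dots,z_{r-1}\in K(\cK^r)$ be the classes of the projections, and choose a map $\cK^r\times\cM\to\cK$ representing $\sum_j z_j\times\cL^j$. Its adjoint is a map over $B$,
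\[
\phi:\cK^r\times B\to\cS,
\]
which induces \eqref{eq:LH} on sections. So it suffices to show that $\phi$ can be chosen to be a fiber homotopy equivalence. This property is preserved by pull-back, so we may assume that $B=BG$.

For a finite complex $X$, the restriction $\phi_b:\cK^r\to\cS_b$ induces on $[X,-]$ the map
\[
K(X)^r\to K(X\times\CP^{r-1}),\qquad (a_j)\mapsto\sum_j a_j\times H^j,
\]
which is bijective by (P). By Lemma \ref{lma:weak}, (M) and Whitehead's theorem, $\phi_b$ is a homotopy equivalence. Now apply (D).
\end{proof}

\begin{df}
Write $\cL^r=\sum_{j=0}^{r-1}\pi^*a_j\cdot\cL^j$. The \emph{Grothendieck class} of the fibration is
\[
\kappa(\cM,\cL)=a_{r-1}\in K(B).
\]
\end{df}

Since the coefficients are unique, $\kappa$ depends only on the topological isomorphism class of $\cL\to\cM\to B$, and it commutes with pull-back along maps of bases.

For a Hermitian vector bundle $E\to B$ of rank $r$, let $\cM_E=\bP(E^*)$ be the bundle of lines in $E^*$, and let $\cL_E$ be the dual of the tautological line bundle. As in \cite[Section 4]{SS}, the standard action of $U(r)$ is the one whose associated fibration is $(\cM_E,\cL_E)$. (If one prefers $\bP(E)$, one replaces $\kappa$ by its complex conjugate.)

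\begin{lma}\label{lma:linear}
$\kappa(\cM_E,\cL_E)=[E]$.
\end{lma}

\begin{proof}
Dualizing the inclusion of the tautological bundle gives a surjection $\pi^*E\to\cL_E$. Hence $\pi^*E\cong F\oplus\cL_E$ with $F$ of rank $r-1$, and
\[
\pi^*[\Lambda^jE]=[\Lambda^jF]+[\Lambda^{j-1}F]\,\cL_E,
\]
where $\Lambda^{-1}F=\Lambda^rF=0$. The following sum therefore telescopes:
\[
\sum_{j=0}^r(-1)^j\,\pi^*[\Lambda^jE]\cdot\cL_E^{\,r-j}=0.
\]
That is, $\cL_E^{\,r}=\pi^*[E]\cdot\cL_E^{\,r-1}-\pi^*[\Lambda^2E]\cdot\cL_E^{\,r-2}+\cdots$.
\end{proof}

\section{Application to $B\cQ(r)$}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $\kappa\in K(BG)$ be the Grothendieck class of the universal fibration. The pull-back of this fibration by $e$ is $(\cM_\gamma,\cL_\gamma)$, where $\gamma\to BU(r)$ is the universal vector bundle. By Lemma \ref{lma:linear},
\[
e^*\kappa=[\gamma].
\]
Since $BG$ is path connected, $\kappa$ is then represented by a map $(r,\rho):BG\to\{r\}\times BU$. As $[\gamma]$ is represented by $(r,i_r)$, the displayed equality says that $\rho\circ e\simeq i_r$.
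\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G=\cQ(r)$ and put $q=W_r\circ\rho$. Then $q\circ e\simeq W_r\circ i_r$.
\end{proof}

The map $i_r$ is surjective in K-theory and in integral cohomology \cite[Chapter 16]{Sw}. We obtain the following, which for $G=\cQ(r)$ contains \cite[Theorem 1.4]{SS}.

\begin{cor}
For $G$ as in Theorem \ref{thm:top}, the map $e:BU(r)\to BG$ is surjective in K-theory and in integral cohomology. \qed
\end{cor}

\section{Non-trivial Hamiltonian fibrations}\label{sect:ham}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
If $E\otimes U$ is trivial, then so is $\bP(E)=\bP(E\otimes U)$. Conversely, let $\psi:B\times\CP^{r-1}\to\bP(E)$ be a Hamiltonian trivialization, and fix $x_0\in\CP^{r-1}$. The section $b\mapsto\psi(b,x_0)$ is a line subbundle $\ell\subset E$. Along this section the vertical tangent bundle of $\bP(E)$ is $\Hom(\ell,\ell^\perp)$, and the derivative of $\psi$ at $x_0$ trivializes it as a symplectic vector bundle. Its complex structure is compatible with the symplectic form, and $U(r-1)$ is a deformation retract of $Sp(2r-2,\mathbb{R})$, so it is also trivial as a complex vector bundle. Hence $E\otimes\ell^*\cong\underline{\C}\oplus\Hom(\ell,\ell^\perp)$ is trivial.
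\end{proof}

To distinguish two non-trivial fibrations we return to $\kappa$. The next statement recovers the ``twisted quantization'' map of \cite[Theorem 6.1]{SS} without twisted K-theory.

\begin{cor}
If $\cM_E$ and $\cM_{E'}$ are isomorphic as Hamiltonian fibrations over $B$, then $[E']=[E\otimes U]$ in $K(B)$ for some line bundle $U$.
\end{cor}

\begin{proof}
Identify the two fibrations. The connections on $\cL_E$ and $\cL_{E'}$ have the same curvature on each fiber, so $\Hom(\cL_E,\cL_{E'})$ is fiberwise flat. The fibers are simply connected, so the fiberwise parallel sections form a line bundle $U\to B$, and $\cL_{E'}\cong\cL_E\otimes\pi^*U=\cL_{E\otimes U}$. Apply Lemma \ref{lma:linear} to $E'$ and to $E\otimes U$.
\end{proof}

\section{Comparison with the Dirac index}\label{sect:dirac}

The colimit construction of \cite[Section 8]{SS} can be replaced by the standard absence of phantom maps.

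\begin{lma}\label{lma:phantom}
Let $Y$ be $BU(n)$ or $BU$. Two maps $f,f':Y\to\Fred(\cH)$ that have the same index after pull-back to every finite complex are homotopic.
\end{lma}

\begin{proof}
Up to homotopy equivalence, $Y$ is a Grassmannian with its Schubert cells. Its skeleta $Y^m$ are finite complexes with only even cells, so $K^{-1}(Y^m)=0$. Milnor's exact sequence \cite{Mi62}
\[
0\to{\varprojlim}^1K^{-1}(Y^m)\to K(Y)\to\varprojlim K(Y^m)\to0
\]
shows that a class in $K(Y)$ is determined by its restrictions to the skeleta. Since $W$ is a weak equivalence, $f\simeq W\circ a$ and $f'\simeq W\circ a'$ for some $a,a':Y\to\cK$. By \eqref{eq:W}, the classes of $a$ and $a'$ agree on every skeleton, so $a\simeq a'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Throughout, indices are taken after pull-back to an arbitrary finite complex. We first recall the definitions of \cite[Section 2.3]{SS}. The map $p_n:BU(n)\to\Fred_0(\cH)$ is a family of operators with kernel the universal bundle $\gamma_n$ and with trivial cokernel bundle of rank $n$. The homotopy equivalence $s_r:\Fred_r(\cH)\to\Fred_0(\cH)$ adds a summand $\C^r$ to the cokernel. The weak equivalence used there is $s_r^{-1}\circ W'$, where $W':BU\to\Fred_0(\cH)$ is a weak equivalence with $W'\circ i_n\simeq p_n$ for all $n$.

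Both $p_n$ and $W_0\circ i_n$ have index $[\gamma_n]-n$, so they are homotopic by Lemma \ref{lma:phantom}. Thus $W_0$ is such a map $W'$, which reproves \cite[Theorem 2.10]{SS}. Every map from a finite complex to $BU$ factors up to homotopy through some $i_n$, so any such $W'$ has the same index as $W_0$. This is also the index of $s_r\circ W_r$. By Lemma \ref{lma:phantom}, $W_r\simeq s_r^{-1}\circ W'$.

It remains to find the index of $q^{an}\circ e$, and here we repeat the computation of \cite{SS}. This map is the family of Dirac operators $D_+$ on the fibers of $(\cM_\gamma,\cL_\gamma)$, for some fiberwise compatible almost complex structure. Such structures form a contractible space, so we may use the standard K\"ahler ones. Then $D=\sqrt2\,(\bar\partial+\bar\partial^*)$ \cite[Theorem 1.4.5]{MM}. By Hodge theory, the kernel and cokernel of $D_+$ over $x\in BU(r)$ are the even and odd cohomology of the sheaf $\cO(1)$ on $\bP(\gamma_x^*)$. The higher cohomology vanishes \cite[p.~156]{GH}, and $H^0=\gamma_x$ canonically. So $q^{an}\circ e$ has index $[\gamma]$. By \eqref{eq:W}, so does $W_r\circ i_r$, and Lemma \ref{lma:phantom} applies.
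\end{proof}

\begin{rmk}
It follows that $q$ and $q^{an}$ become homotopic on $BU(r)$. We do not claim that they are homotopic on all of $B\cQ(r)$, and no statement above requires this.
\end{rmk}

\end{document}
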